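# Affine Hecke algebras and the Pieri-Chevalley formula, one wall at a time

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

This paper gives a short proof, without root operators, of the Pieri-Chevalley formula for $K_T(G/B)$. Here $G$ is a simply connected simple complex algebraic group, $B$ is a Borel subgroup and $T\subseteq B$ is a maximal torus. The classes $[\mathcal O_{X_w}]$ of the Schubert varieties form a basis of $K_T(G/B)$ over the representation ring of $T$, and each weight $\lambda$ determines a line bundle $[X^\lambda]$. The problem is to compute the coefficients in

$$[X^\lambda][\mathcal O_{X_w}]=\sum_{z\in W}c_{\lambda,w}^z[\mathcal O_{X_z}].\tag{0.1}$$

By the work of Demazure [D] and Kostant and Kumar [KK], this amounts to moving $X^\lambda$ past $T_{w^{-1}}$ in the affine nil-Hecke algebra $\tilde H$.

For dominant $\lambda$, Pittie and Ram [PR], extending the type $A$ result of Fulton and Lascoux [FL], wrote the answer as a sum over Lakshmibai-Seshadri (LS) paths. The main theorem of Griffeth and Ram [GR, Theorem 3.5] consists of this identity and a second one, which governs antidominant weights. Both papers cut the set of paths into the strings of Littelmann's root operators.

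Lenart and Shimozono [LSh] observed that these proofs are complete only for regular $\lambda$, and that for singular $\lambda$ the second identity must be corrected. They completed the argument by determining how the lifts from $W/W_\lambda$ to $W$ vary along a string. The two identities are treated separately there, and the second rests on a table of eight configurations [LSh, §3].

Two other routes are known. Littelmann and Seshadri [LS] obtain the first identity from standard monomial theory. Lenart and Postnikov [LP] and Ram [R] give formulas for arbitrary weights in terms of alcove walks. Passing between alcove walks and LS paths with their lifts takes a further bijection, which depends on shellability of the Bruhat order [LSh].

We cut the paths by time instead. An LS path alternately turns and moves in a straight line, so the sum over paths is a product of matrices,

$$\Psi=(F^2D_{(N-1)/N})\cdots(F^2D_{1/N})(F^2D_0),\tag{0.2}$$

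where $D_t$ records the turns allowed at time $t$ and $F$ is diagonal. We extend right multiplication by $T_i$ to fractional weights and show that each factor $F^2D_t$ commutes with it. Thus $\Psi$ is left multiplication by $\Psi(1)=X^\lambda$, which is the first identity. The only combinatorial input is a lifting property of the Bruhat order (Lemma 2.2). The lifts to $W$ are handled by cancelling one unitriangular matrix, and the second identity follows from the first by triangularity.

Section 1 lists the standard facts which are used, and Section 2 proves the commutation relations. In Section 3 we prove both identities for all dominant $\lambda$, the second in the corrected form of [LSh]. The same proof covers Kac-Moody root systems. We then deduce Brion's duality and the rule for multiplying by a Schubert divisor. Section 4 has examples, one of which shows that the correction is necessary.

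**Acknowledgement.** The formulas are due to the authors named above, and only the proof is offered as new. The plan of testing a product of Bruhat operators against the Demazure operators is that of [LP]. Demazure-type operators with a rounded exponent, and their use in wall-crossing, appear in the work of Koncki and Weber [KW] on stable envelopes. Lemma 2.2 is a version, for $W$, of the lemmas on chains which underlie the path model in [L1], [L2] and [St]. The deduction of the corollaries follows [GR].

## 1. Preliminaries

The notation is as follows.

| | |
|---|---|
| $R\supseteq R^+$ | a reduced root system in a real vector space $\mathfrak h^*$, and its positive roots |
| $\alpha_1,\dots,\alpha_n$ and $s_1,\dots,s_n$ | the simple roots and simple reflections |
| $W$, $\ell$, $w_0$ | the Weyl group, its length function and its longest element |
| $\le$ and $\lessdot$ | the Bruhat order and its covering relation |
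| $Q\subseteq P$ and $P^+$ | the root lattice, the weight lattice and the dominant weights |
| $\omega_1,\dots,\omega_n$ and $\rho$ | the fundamental weights and their sum |
| $\chi(S)$ | $1$ if the statement $S$ is true, and $0$ otherwise |

The *affine nil-Hecke algebra* $\tilde H$ is generated by elements $X^\mu$, $\mu\in P$, and $T_1,\dots,T_n$. The $T_i$ satisfy the braid relations, $X^0=1$, and

$$T_i^2=T_i,\qquad X^\mu X^\nu=X^{\mu+\nu},\qquad X^\mu T_i=T_iX^{s_i\mu}+\frac{X^\mu-X^{s_i\mu}}{1-X^{-\alpha_i}}.\tag{1.1}$$

Write $T_w$ for the product of the $T_i$ along a reduced word for $w$. The elements $T_{w^{-1}}X^\mu$ form a $\mathbb Z$-basis of $\tilde H$.

Put $\varepsilon_i=1-T_i$ and define $\varepsilon_w$ in the same way. Then

$$\varepsilon_w=\sum_{v\le w}(-1)^{\ell(v)}T_v\qquad\text{and}\qquad T_w=\sum_{v\le w}(-1)^{\ell(v)}\varepsilon_v.\tag{1.2}$$

The first formula follows by induction along a reduced word, since $T_v\varepsilon_i$ is $T_v-T_{vs_i}$ if $vs_i>v$ and is $0$ otherwise. It shows that the $\varepsilon_i$ satisfy the braid relations. From (1.1) one also has $\varepsilon_i^2=\varepsilon_i$ and $X^\mu\varepsilon_i=\varepsilon_iX^{s_i\mu}+(X^\mu-X^{s_i\mu})/(1-X^{\alpha_i})$. Hence

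$$T_i\mapsto\varepsilon_i,\qquad X^\mu\mapsto X^{-\mu}\tag{1.3}$$

is an involution of $\tilde H$, and it turns the first formula of (1.2) into the second.

Fix $\lambda\in P^+$, with stabilizer $W_\lambda$. Identify the orbit $W\lambda$ with the set of minimal length representatives of $W/W_\lambda$. This gives $W\lambda$ a length function and a Bruhat order, with least element $\lambda$. We use four standard facts; see [BB, Chapter 2] for the first three.

**(B1)** The map $w\mapsto w\lambda$ preserves order, and $W\lambda$ is graded by length. If $\sigma\lessdot\tau$ then $\sigma=s_\beta\tau$ for some $\beta\in R^+$.

**(B2)** If $\langle w\lambda,\alpha_i^\vee\rangle>0$ then $w<s_iw$ and $w\lambda\lessdot s_iw\lambda$.

**(B3)** (Lifting property.) Fix $i$. For $y$ in $W$ or in $W\lambda$, let $\underline y$ be the smaller and $\overline y$ the larger of $y$ and $s_iy$. The maps $y\mapsto\underline y$ and $y\mapsto\overline y$ preserve order and commute with $w\mapsto w\lambda$.

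**(B4)** (Deodhar [De].) If $\sigma\le w\lambda$ then $\{u\le w\mid u\lambda=\sigma\}$ has a greatest element $\mathrm{dn}(w,\sigma)$. If $\sigma\ge z\lambda$ then $\{u\ge z\mid u\lambda=\sigma\}$ has a least element $\mathrm{up}(z,\sigma)$.

The last fact is needed even to state the Pieri-Chevalley formula.

## 2. Crossing one wall

In this section $i$ is fixed, $s=s_i$ and $\alpha=\alpha_i$. Choose a positive integer $N$ divisible by every nonzero $\langle\lambda,\beta^\vee\rangle$, $\beta\in R$, and put $h=1/(2N)$.

### *The orders $\le_t$*

Let $t\in\mathbb R$. For $\sigma,\tau\in W\lambda$, write $\sigma\le_t\tau$ if there is a chain

$$\sigma=\kappa_0\lessdot\kappa_1\lessdot\cdots\lessdot\kappa_r=\tau,\quad r\ge0,\qquad\text{with}\qquad t\kappa_0\equiv t\kappa_1\equiv\cdots\equiv t\kappa_r\pmod Q.$$

Every root $\beta$ is a primitive vector of $Q$, so

$$t\,s_\beta\tau\equiv t\tau\pmod Q\quad\iff\quad t\langle\tau,\beta^\vee\rangle\in\mathbb Z.\tag{2.1}$$

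These chains are therefore the $t$-chains of [L1]. On $W\lambda$, the order $\le_0$ is the Bruhat order, and $\le_t$ is equality when $t\notin\frac1N\mathbb Z$.

For $u,w\in W$, write

$$u\le_tw\qquad\text{if}\qquad u\le w\quad\text{and}\quad u\lambda\le_tw\lambda.$$

**Lemma 2.2.** *Let $u,w\in W$.*

*(a) If $t\langle w\lambda,\alpha^\vee\rangle\in\mathbb Z$, then $u\le_t\overline w$ if and only if $\underline u\le_tw$.*

*(b) If $t\langle w\lambda,\alpha^\vee\rangle\notin\mathbb Z$, then ($sw>w$ and $u\le_tsw$) if and only if ($su<u$ and $su\le_tw$).*

*Proof.* Let $C=\{\sigma\in W\lambda\mid t\sigma\equiv tw\lambda\bmod Q\}$. By (2.1), $sC=C$ in case (a) and $sC\cap C=\emptyset$ in case (b).

(a) Let $\sigma\lessdot\tau$ in $C$. Then $\overline\sigma\le\overline\tau$ by (B3), and their lengths differ by at most one unless $\overline\sigma=\sigma\lessdot\tau\lessdot\overline\tau$. All these elements lie in $C$, so in either event $\overline\sigma\le_t\overline\tau$. Symmetrically, $\underline\sigma\le_t\underline\tau$.

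Thus, on the set $\{v\in W\mid v\lambda\in C\}$, the maps $v\mapsto\underline v$ and $v\mapsto\overline v$ preserve $\le_t$, and $\underline v\le_tv\le_t\overline v$. Either condition in (a) puts $u$ in this set, and so

$$u\le_t\overline w\ \Longrightarrow\ \underline u\le_t\underline w\le_tw,\qquad\qquad \underline u\le_tw\ \Longrightarrow\ u\le_t\overline u\le_t\overline w.$$

(b) No element of $C\cup sC$ is fixed by $s$. Call such an element $\sigma$ *high* if $s\sigma<\sigma$, and *low* otherwise. By (B2), $v\lambda\in C\cup sC$ is high exactly when $sv<v$.

Inside $C$, or inside $sC$, a high $\tau$ cannot cover a low $\sigma$. Indeed, $\sigma\lessdot s\sigma=\overline\sigma\le\overline\tau=\tau$ would force $\tau=s\sigma$, whereas $sC\cap C=\emptyset$. So a chain of covers in $sC$ with high top is entirely high, and a chain of covers in $C$ with low bottom is entirely low. By (B3), $s$ carries either kind of chain to a chain of covers.

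If $sw>w$ and $u\le_tsw$, the chain from $u\lambda$ to $sw\lambda$ is of the first kind. Hence $su<u$ and $su\lambda\le_tw\lambda$, and $su=\underline u\le\underline{sw}=w$. If $su<u$ and $su\le_tw$, the chain from $su\lambda$ to $w\lambda$ is of the second kind. Hence $sw>w$ and $u\lambda\le_tsw\lambda$, and $u=\overline{su}\le\overline w=sw$. ∎

### *Fractional weights*

Let $A$ be the group ring of $\mathfrak h^*$, with $\mathbb Z$-basis $\{X^\mu\mid\mu\in\mathfrak h^*\}$. Let $M$ be the free right $A$-module on symbols $[w]$, $w\in W$, and put

$$M_t=\mathbb Z\text{-span}\{[w]X^\mu\mid w\in W,\ \mu\in tw\lambda+P\}.$$

Think of $[w]X^\mu\in M_t$ as a particle which at time $t$ has position $\mu$ and velocity $w\lambda$. We identify $M_0=M_1$ with $\tilde H$ by $[w]X^\mu=T_{w^{-1}}X^\mu$.

Define $A$-linear operators on $M$ by

$$F[w]=[w]X^{hw\lambda}\qquad\text{and}\qquad Z_t[w]=\sum_{u\le_tw}[u].\tag{2.3}$$

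Then $FM_t\subseteq M_{t+h}$ and $Z_tM_t\subseteq M_t$.

For $k\in\mathbb Z$ let $g(k)=(1-X^{-k\alpha})/(1-X^{-\alpha})$, a Laurent polynomial in $X^\alpha$. Define two $\mathbb Z$-linear operators, which preserve each $M_t$, by

$$\theta_\pm([w]X^\mu)=[w]X^\mu g\big(k_\pm(w,\mu)\big)+\chi(sw>w)\,[sw]X^{s\mu},\tag{2.4}$$

where

$$k_\pm(w,\mu)=\lim_{\delta\downarrow0}\big\lceil\langle\mu\pm\delta w\rho,\alpha^\vee\rangle\big\rceil .$$

Put $x=\langle\mu,\alpha^\vee\rangle$. The number $\langle w\rho,\alpha^\vee\rangle$ is positive if $sw>w$ and negative otherwise. Also $X^\mu g(x+1)=X^\mu g(x)+X^{s\mu}$ when $x\in\mathbb Z$. So (2.4) can be rewritten as

$$\theta_\pm([w]X^\mu)=[w]X^\mu g(\lceil x\rceil)+(U_\pm[w])X^{s\mu},\tag{2.5}$$

where the linear operators $U_\pm$ depend only on whether $x$ is an integer:

$$\begin{array}{lll}U_-[w]=[\overline w],&U_+[w]=\chi(sw>w)\,([w]+[sw]),&\text{if }x\in\mathbb Z,\\[2pt] U_-[w]=\chi(sw>w)\,[sw],\quad&U_+[w]=\chi(sw>w)\,[sw],&\text{if }x\notin\mathbb Z.\end{array}$$

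Comparing (2.5) with (1.1) shows that *on $\tilde H$, the operator $\theta_-$ is right multiplication by $T_i$.*

**Proposition 2.6.**

*(a) For every $t$, $\ Z_t\theta_-=\theta_+Z_t$ on $M_t$.*

*(b) If $t\in\frac1N\mathbb Z$, then $F$ commutes with $\theta_+$ on $M_t$, and with $\theta_-$ on $M_{t+h}$.*

*Proof.* (a) Apply both sides to $[w]X^\mu\in M_t$. The first term of (2.5) contributes equally to both, so we must show that $Z_tU_-[w]=U_+Z_t[w]$. Note that $x\equiv t\langle w\lambda,\alpha^\vee\rangle\bmod\mathbb Z$. The coefficients of $[u]$ on the two sides are

$$\begin{array}{llll}\chi(u\le_t\overline w)&\text{and}&\chi(\underline u\le_tw),&\text{if }x\in\mathbb Z,\\[2pt] \chi(sw>w,\ u\le_tsw)\ &\text{and}\ &\chi(su<u,\ su\le_tw),\quad&\text{if }x\notin\mathbb Z.\end{array}$$

They agree by Lemma 2.2.

(b) The operator $F$ commutes with $[w]X^\mu\mapsto\chi(sw>w)[sw]X^{s\mu}$. So it suffices to check that the relevant $k_\pm(w,\mu)$ is unchanged when $\mu$ is replaced by $\mu+hw\lambda$. This is clear if $c=\langle w\lambda,\alpha^\vee\rangle$ is zero.

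Otherwise $c$ has the sign of $\langle w\rho,\alpha^\vee\rangle$, by (B2). Then $k_+(w,\mu+rw\lambda)$ and $k_-(w,\mu+rw\lambda)$ are the right and left limits at $r$ of the step function $r\mapsto\lceil x+rc\rceil$. If $[w]X^\mu\in M_a$ then $x+rc\equiv(a+r)c\bmod\mathbb Z$, so this function jumps only when $a+r\in\frac1N\mathbb Z$. For $a=t$ there is no jump in $(0,h]$, and the right limits at $0$ and $h$ agree. For $a=t+h$ there is no jump in $[0,h)$, and the left limits agree. ∎

## 3. Pieri-Chevalley formulas

### *The path model*

An *LS path* of shape $\lambda$ is a piecewise linear map $p\colon[0,1]\to\mathfrak h^*$ with $p(0)=0$ and velocity in $W\lambda$, whose velocity may change from $\tau$ to $\sigma$ at time $t$ only if $\sigma\le_t\tau$. Let $\mathcal T^\lambda$ be the set of these paths. By Littelmann's theorem ([L1] and [L2, §4]), $\mathcal T^\lambda$ is also the set generated by the root operators from the straight path to $\lambda$, which is how [GR] introduces it. We quote this only to match the two definitions.

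Velocities can change only at times in $\frac1N\mathbb Z$. So a path $p\in\mathcal T^\lambda$ is the same thing as a sequence $(\sigma_1,\dots,\sigma_N)$ in $W\lambda$ with

$$\sigma_{j+1}\le_{j/N}\sigma_j\quad(1\le j<N),\qquad\text{and then}\qquad p(1)=\tfrac1N(\sigma_1+\cdots+\sigma_N).\tag{3.1}$$

Its initial and final directions are $\iota(p)=\sigma_1$ and $\phi(p)=\sigma_N$.

If $\iota(p)\le w\lambda$, set $v_0=w$ and $v_j=\mathrm{dn}(v_{j-1},\sigma_j)$, and define $\mathrm{dn}(w,p)=v_N$. Repeating a direction does not change the lift, so this is the element written $\tilde w_r$ in [GR]. If $\phi(p)\ge z\lambda$, define $\mathrm{up}(z,p)$ in the same way, starting from $z$ and lifting $\sigma_N,\dots,\sigma_1$ upward. A condition on $\mathrm{dn}(w,p)$ or $\mathrm{up}(z,p)$ is understood to include that it is defined. Then

$$z\le\mathrm{dn}(w,p)\quad\iff\quad\mathrm{up}(z,p)\le w,\tag{3.2}$$

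since, by (B4), each side says that there is a chain $w\ge u_1\ge\cdots\ge u_N\ge z$ with $u_j\lambda=\sigma_j$.

**Theorem 3.3.** *For every $\lambda\in P^+$ and $w\in W$, the following identities hold in $\tilde H$:*

$$\text{(a)}\qquad X^\lambda T_{w^{-1}}=\sum_{\substack{p\in\mathcal T^\lambda\\ \iota(p)\le w\lambda}}T_{\mathrm{dn}(w,p)^{-1}}X^{p(1)},$$

$$\text{(b)}\qquad X^\lambda\varepsilon_{w^{-1}}=\sum_{\substack{p\in\mathcal T^\lambda,\ z\in W\\ \mathrm{up}(z,p)=w}}(-1)^{\ell(w)+\ell(z)}\varepsilon_{z^{-1}}X^{p(1)}.$$

For regular $\lambda$ the condition in (b) reads $\iota(p)=w\lambda$ and $z\lambda\le\phi(p)$, which is the form printed in [GR].

*Proof.* (a) Define an $A$-linear operator $D_t$, which preserves $M_t$, by

$$D_t[w]=\sum_{\sigma\le_tw\lambda}[\mathrm{dn}(w,\sigma)].$$

Let $\Psi\colon M_0\to M_1$ be the product (0.2). Multiplying it out and using (3.1) shows that $\Psi(T_{w^{-1}})$ is the right side of (a). In particular, $\Psi(1)=X^\lambda$.

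Fix $i$ and $t\in\frac1N\mathbb Z$, and put $Y=Z_{t+h}$. Since $t+h\notin\frac1N\mathbb Z$,

$$Y[v]=\sum_{u\le v,\ u\lambda=v\lambda}[u].$$

So $Y$ is unitriangular and commutes with $F$, and $YD_t=Z_t$ by (B4). Proposition 2.6 now gives, on $M_t$,

$$Y\theta_-FD_t=\theta_+YFD_t=\theta_+FZ_t=F\theta_+Z_t=FZ_t\theta_-=YFD_t\theta_-.$$

Cancel $Y$, and apply $F$ once more, using Proposition 2.6(b) on $M_{t+h}$. The result is

$$\theta_-\,(F^2D_t)=(F^2D_t)\,\theta_-\qquad\text{on }M_t.\tag{3.4}$$

Since $F^2D_t$ maps $M_t$ to $M_{t+1/N}$, it follows that $\Psi$ commutes with $\theta_-$. That is, $\Psi\colon\tilde H\to\tilde H$ commutes with right multiplication by $T_i$. This holds for every $i$, so

$$\Psi(T_{w^{-1}})=\Psi(1)\,T_{w^{-1}}=X^\lambda T_{w^{-1}}.$$

(b) Expand both sides of (a) by (1.2), and use (3.2) on the right:

$$\sum_{v\le w}(-1)^{\ell(v)}X^\lambda\varepsilon_{v^{-1}}=\sum_{v\le w}\ \sum_{\mathrm{up}(z,p)=v}(-1)^{\ell(z)}\varepsilon_{z^{-1}}X^{p(1)}.$$

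By induction on $\ell(w)$, the terms with $v<w$ cancel. The terms with $v=w$ give (b). ∎

**Remark 3.5.** Theorem 3.3 also holds for Kac-Moody root systems, which is the generality of [LSh]. Finiteness of $W$ entered only in the choice of $N$.

Given $w$, choose $i$ with $s_iw<w$. The span of the $[v]X^\mu$ with $v\le w$ is stable under $F$, $Z_t$, $D_t$ and $\theta_\pm$. On this span it is enough that $N$ be divisible by the numbers $\langle\tau,\beta^\vee\rangle$ attached to the finitely many covers $s_\beta\tau\lessdot\tau\le w\lambda$. By (B2) and (B3) these include, up to sign, all nonzero $\langle v\lambda,\alpha_i^\vee\rangle$ with $v\le w$. Then (3.4) shows that the right side of (a) for $w$ is the right side for $s_iw$, multiplied on the right by $T_i$. Induction on $\ell(w)$ proves (a), and the proof of (b) is unchanged.

### *Products in $K_T(G/B)$*

Return to finite $W$. By [D] and [KK], in the conventions of [GR], $\tilde H$ acts on $K_T(G/B)$, linearly over the representation ring of $T$. The element $X^\mu$ acts as multiplication by $[X^\mu]$, and $T_{w^{-1}}X^\mu[\mathcal O_{X_1}]=e^\mu[\mathcal O_{X_w}]$.

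**Corollary 3.6.** *For $\lambda\in P^+$, the coefficients in (0.1) satisfy*

$$c_{\lambda,w}^z=\sum_{\substack{p\in\mathcal T^\lambda\\ \mathrm{dn}(w,p)=z}}e^{p(1)},\qquad\qquad c_{-\lambda,w}^z=(-1)^{\ell(w)+\ell(z)}\sum_{\substack{p\in\mathcal T^\lambda\\ \mathrm{up}(z,p)=w}}e^{-p(1)},$$

*and the equivariant form of Brion's duality [Br] holds:*

$$c_{-\lambda,w}^z=(-1)^{\ell(w)+\ell(z)}c_{-w_0\lambda,\,zw_0}^{ww_0},\qquad\qquad c_{w_0\lambda,w}^z=(-1)^{\ell(w)+\ell(z)}c_{\lambda,\,zw_0}^{ww_0}.$$

*Proof.* For the first two formulas, let Theorem 3.3(a), and the image of Theorem 3.3(b) under (1.3), act on $[\mathcal O_{X_1}]$.

The map $v\mapsto vw_0$ reverses the Bruhat order and induces $\sigma\mapsto-\sigma$ from $W\lambda$ to $W(-w_0\lambda)$. The orders $\le_t$ and $\le_{1-t}$ coincide. Hence $p\mapsto p^*=(-\sigma_N,\dots,-\sigma_1)$ is a bijection $\mathcal T^\lambda\to\mathcal T^{-w_0\lambda}$, with $p^*(1)=-p(1)$ and $\mathrm{dn}(zw_0,p^*)=\mathrm{up}(z,p)w_0$. This gives the third formula. The fourth is the third with $-w_0\lambda$ in place of $\lambda$. ∎

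**Corollary 3.7.** *For each $i$, $\ [\mathcal O_{X_{w_0s_i}}]=1-e^{w_0\omega_i}[X^{-\omega_i}]$. Consequently*

$$[\mathcal O_{X_{w_0s_i}}][\mathcal O_{X_w}]=[\mathcal O_{X_w}]-\sum_{\substack{p\in\mathcal T^{\omega_i},\ z\in W\\ \mathrm{up}(z,p)=w}}(-1)^{\ell(w)+\ell(z)}e^{w_0\omega_i-p(1)}[\mathcal O_{X_z}].$$

*Proof.* Let $\omega_j=-w_0\omega_i$. By duality, the coefficients $c^z_{-\omega_i,w_0}$ are determined by the paths $p\in\mathcal T^{\omega_j}$ with $\mathrm{dn}(zw_0,p)=1$. Such a path has final direction $\omega_j$. The only element covering $\omega_j$ is $\omega_j-\alpha_j$, and $t\alpha_j\notin Q$ for $0<t<1$, so $p$ is straight.

Now $\mathrm{dn}(v,\omega_j)=1$ exactly when $v\not\ge s_k$ for all $k\ne j$, that is, when $v\in\{1,s_j\}$. Since $s_jw_0=w_0s_i$ and $[\mathcal O_{X_{w_0}}]=1$, we get $[X^{-\omega_i}]=e^{\omega_j}(1-[\mathcal O_{X_{w_0s_i}}])$. The product formula follows from Corollary 3.6. ∎

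## 4. Examples in rank two

**Type $A_2$, $\lambda=\rho$.** Take $N=2$. The only strict relations for $\le_{1/2}$ are $s_2\le_{1/2}s_1s_2$ and $s_1\le_{1/2}s_2s_1$. For $w=s_1s_2$ there are four straight paths and one path which turns at time $\frac12$, so

$$X^\rho T_2T_1=T_2T_1X^{-\alpha_1}+T_2X^{\alpha_1}+T_1X^{\alpha_2}+X^\rho+T_2 .$$

**Type $A_2$, $\lambda=\omega_1$.** Take $N=1$, so that every path is straight. Write $X_1=X^{\omega_1}$, $X_2=X^{s_1\omega_1}$ and $X_3=X^{s_2s_1\omega_1}$, and let $w=s_2s_1$. The maximal lifts below $w$ of the three directions are $s_2$, $s_1$ and $s_2s_1$, so Theorem 3.3(a) gives

$$X_1T_1T_2=T_2X_1+T_1X_2+T_1T_2X_3.$$

In Theorem 3.3(b), the straight path to $w\lambda$ contributes one term for each of the four elements $z\le w$:

$$X_1\varepsilon_1\varepsilon_2=(\varepsilon_1\varepsilon_2-\varepsilon_1-\varepsilon_2+1)X_3=T_1T_2X_3.$$

This agrees with (1.1), which gives $X_1\varepsilon_1=-T_1X_2$ and $X_2\varepsilon_2=-T_2X_3$. The second identity as printed in [GR] sums over $W/W_\lambda$ and so has only three terms here. The correction of [LSh] is therefore necessary.

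## 5. References

[BB] A. Björner and F. Brenti, *Combinatorics of Coxeter groups*, Graduate Texts in Math. **231**, Springer, 2005.

[Br] M. Brion, *Positivity in the Grothendieck group of complex flag varieties*, J. Algebra **258** (2002), 137–159.

[D] M. Demazure, *Désingularisation des variétés de Schubert généralisées*, Ann. Sci. École Norm. Sup. **7** (1974), 53–88.

[De] V. Deodhar, *A splitting criterion for the Bruhat orderings on Coxeter groups*, Comm. Algebra **15** (1987), 1889–1894.

[FL] W. Fulton and A. Lascoux, *A Pieri formula in the Grothendieck ring of a flag bundle*, Duke Math. J. **76** (1994), 711–729.

[GR] S. Griffeth and A. Ram, *Affine Hecke algebras and the Schubert calculus*, European J. Combin. **25** (2004), 1263–1283.

[KK] B. Kostant and S. Kumar, *$T$-equivariant $K$-theory of generalized flag varieties*, J. Differential Geom. **32** (1990), 549–603.

[KW] J. Koncki and A. Weber, *Hecke algebra action on twisted motivic Chern classes and $K$-theoretic stable envelopes*, arXiv:2301.12746.

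[L1] P. Littelmann, *A Littlewood-Richardson rule for symmetrizable Kac-Moody algebras*, Invent. Math. **116** (1994), 329–346.

[L2] P. Littelmann, *Paths and root operators in representation theory*, Ann. of Math. **142** (1995), 499–525.

[LP] C. Lenart and A. Postnikov, *Affine Weyl groups in $K$-theory and representation theory*, Int. Math. Res. Not. (2007); arXiv:math/0309207.

[LS] P. Littelmann and C. S. Seshadri, *A Pieri-Chevalley formula for $K(G/B)$ and standard monomial theory*, in *Studies in memory of Issai Schur*, Progr. Math. **210**, Birkhäuser, 2003, 155–176.

[LSh] C. Lenart and M. Shimozono, *Equivariant $K$-Chevalley rules for Kac-Moody flag manifolds*, Amer. J. Math. **136** (2014); arXiv:1203.3237.

[PR] H. Pittie and A. Ram, *A Pieri-Chevalley formula in the $K$-theory of a $G/B$-bundle*, Electron. Res. Announc. Amer. Math. Soc. **5** (1999), 102–107.

[R] A. Ram, *Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux*, Pure Appl. Math. Q. **2** (2006); arXiv:math/0601343.

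[St] J. Stembridge, *Combinatorial models for Weyl characters*, Adv. Math. **168** (2002), 96–131.
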